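# An Elementary Proof of the Chern Number Formulas for Aperiodic Point Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourne and Prodan identified the non-commutative Chern numbers of a Delone set with Fredholm indices, in every dimension and in both the spectral and the mobility gap regimes. We prove their formulas without the local index theorem, residue traces or cyclic cohomology. The index is written as a sum over the sites of the pattern and then averaged over the center of the Dirac phase. The function to be averaged turns out to be a Jacobian determinant, so Stokes' theorem evaluates the average. The argument works one pattern at a time and treats the two regimes together.

## 1. Introduction

Quantized responses do not require an underlying lattice. They have been found in amorphous mechanical networks [17] and in tight-binding models on random point sets [1]. In dimension two, the relevant quantity is the Chern number of the Fermi projector $P$,
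$$
-2\pi i\;\mathrm{Tr}_{\rm Vol}\big(P\big[[X_1,P],[X_2,P]\big]\big). \tag{1.1}
$$
Bourne and Prodan [10, Sec. 6] explained its quantization by equating (1.1), and its analogues in all dimensions, with a Fredholm index. They construct a spectral triple over the groupoid algebra of the pattern, apply the local index theorem [12], and evaluate the resulting residue. A further continuity argument reaches the Sobolev algebra, which describes mobility gaps. Bourne and Mesland [9] later obtained Chern number formulas from the semifinite local index theorem. Quantized traces built from half-spaces, instead of position operators, are studied in [15].

For disordered crystals there is a more direct route, developed in [3, 8] for $d=2$ and in [18, 19] for general $d$. One expresses the index as a trace, averages it over translations, and applies a geometric identity. In the plane, this identity is Connes' area formula [11], for which there are proofs by Stokes' theorem [3, 8] and an argument of Colin de Verdière reproduced in [2]. The proofs in higher dimensions [18, 19], [20, Lemma 6.4.1] generalize the latter through an analysis of simplices inscribed in a sphere. The same identity is used for continuum models in [5]. This suggests three questions:

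1. Can the local index theorem be avoided for Delone sets?
2. Is there a direct reason for the geometric identity in every dimension?
3. Which part of the index formula requires ergodicity?

Our main observation answers the second question. The identity concerns the determinant of the $d$ vectors
$$
\frac{b+z_j}{|b+z_j|}-\frac{b}{|b|}=\nabla_b\big(|b+z_j|-|b|\big),\qquad j=1,\dots,d .
$$
Since these vectors are gradients, their determinant is the Jacobian of a map $\mathbb R^d\to\mathbb R^d$. On large spheres this map approaches a linear function of $b/|b|$. The integral of the determinant is therefore the signed volume of an ellipsoid.

With this in hand, we prove an index formula for a single projection or unitary on a single uniformly discrete set (Theorem 4.1). The even and odd formulas of [10] follow for the whole Sobolev algebra (Theorems 4.2 and 4.3), hence in both regimes. Ergodicity serves only to replace a volume average by an ensemble average. Two normalizations in [10] need correction, as explained in Remark 4.4.

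Several ingredients are borrowed. The general strategy is that of [3, 8, 18, 19]. The trace formula for a pair of projections is due to Avron, Seiler and Simon [4], and the symmetrized trace (3.4) is due to Connes [11]. Elgart, Graf and Schenker [13] introduced the deterministic treatment that we follow, for the Hall conductance on $\mathbb Z^2$: it uses decay bounds with a growing prefactor and replaces ergodicity by an average over a large region. To our knowledge, the Jacobian proof of the geometric identity is new.

## 2. Observables over a point pattern

Throughout, $n=\lfloor d/2\rfloor$, $\hat x=x/|x|$ and $\langle x\rangle=1+|x|$, so that $\langle x+y\rangle\le\langle x\rangle\langle y\rangle$. The open ball of radius $R$ about the origin is $B_R$, and $|B_R|$ is its volume. For finite matrices, $\mathrm{tr}$ is the trace and $|\cdot|$ is the operator norm.

### 2.1 Localized operators

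Let $\mathcal L\subset\mathbb R^d$ be $r$-uniformly discrete, meaning that the open balls of radius $r$ about its points are disjoint. Comparison with an integral gives
$$
\sum_{x\in\mathcal L}\langle x-a\rangle^{-t}\le C(d,r,t),\qquad a\in\mathbb R^d,\quad t>d. \tag{2.1}
$$
An operator $A$ on $\ell^2(\mathcal L,\mathbb C^N)$ has matrix elements $A(x,y)\in M_N(\mathbb C)$. Whenever the limit exists, we set
$$
\mathrm{Tr}_{\rm Vol}(A)=\lim_{R\to\infty}\frac1{|B_R|}\sum_{x\in\mathcal L\cap B_R}\mathrm{tr}\,A(x,x).
$$

**Definition 2.1.** Fix $\epsilon=1/(4d+4)$. A bounded operator $A$ is *localized* if
$$
K_s(A):=\sup_{x,y\in\mathcal L}\ \langle x\rangle^{-\epsilon}\langle x-y\rangle^{s}\,|A(x,y)|<\infty\qquad\text{for all }s\in\mathbb N .
$$

The adjoint is then localized too, since $K_s(A^*)\le K_{s+1}(A)$. Localized operators and the position operators $X_j$ preserve the space of rapidly decreasing sequences. Products involving the possibly unbounded commutators $[X_j,A]$ are taken on that space.

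All our traces will be sums over closed loops. Given localized operators $A_0,\dots,A_d$, a site $x$ and $\mathbf y=(y_1,\dots,y_d)\in\mathcal L^d$, put $y_0=y_{d+1}=x$ and
$$
w(x,\mathbf y)=\mathrm{tr}\big(A_0(y_0,y_1)A_1(y_1,y_2)\cdots A_d(y_d,y_{d+1})\big),\qquad
\ell(x,\mathbf y)=\prod_{j=0}^d\langle y_j-y_{j+1}\rangle .
$$
Note that $\langle y_j-x\rangle\le\ell(x,\mathbf y)$ for every $j$.

**Lemma 2.2.** *There is a constant $C=C(d,r,N)$ such that*
$$
\sum_{\mathbf y}\ell(x,\mathbf y)^{d+1}\,|w(x,\mathbf y)|\le C\,\langle x\rangle^{1/4}\prod_{j=0}^dK_{2d+3}(A_j).
$$

*Proof.* Since $\langle y_j\rangle\le\langle x\rangle\ell$ and $(d+1)\epsilon=\frac14$, we have
$$
|w|\le N(\langle x\rangle\ell)^{1/4}\,\ell^{-2d-3}\prod_jK_{2d+3}(A_j).
$$
It remains to bound $\sum_{\mathbf y}\ell^{-d-1}$. Drop the factor with $j=d$ and apply (2.1) to $y_d,\dots,y_1$ in turn. ∎

In particular, for each permutation $\rho\in S_d$ we have the absolutely convergent expansion
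$$
\mathrm{tr}\big(A_0[X_{\rho(1)},A_1]\cdots[X_{\rho(d)},A_d]\big)(x,x)=\sum_{\mathbf y}w(x,\mathbf y)\prod_{j=1}^d(y_j-y_{j+1})_{\rho(j)} . \tag{2.2}
$$

### 2.2 The groupoid algebra and its completions

We recall the setting of [10], which goes back to [6, 14]. The remainder of Section 2 is not needed until Section 4.2.

Let $\Omega$ be the hull of a Delone set, that is, the closure of its translates. All patterns in $\Omega$ are $r$-uniformly discrete for a common $r$. Let $\Xi=\{\mathcal L\in\Omega:0\in\mathcal L\}$ be the transversal, and fix an ergodic translation invariant probability measure $\mu$ on $\Omega$. The density of points $\kappa>0$ and the induced probability measure $\mathbf P$ on $\Xi$ are defined by
$$
\int_\Omega\sum_{x\in\mathcal L}G(\mathcal L-x,x)\,d\mu(\mathcal L)=\kappa\int_\Xi\int_{\mathbb R^d}G(\mathcal L,x)\,dx\,d\mathbf P(\mathcal L) \tag{2.3}
$$
for measurable $G\ge0$. The measure $\mathbf P$ is invariant under the groupoid $\mathcal G=\{(\mathcal L,x):\mathcal L\in\Xi,\ x\in\mathcal L\}$ [7, 16], which means that
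$$
\int_\Xi\sum_{x\in\mathcal L}G(\mathcal L-x,-x)\,d\mathbf P(\mathcal L)=\int_\Xi\sum_{x\in\mathcal L}G(\mathcal L,x)\,d\mathbf P(\mathcal L). \tag{2.4}
$$
In particular, an almost sure property of $\mathcal L$ holds almost surely for all its translates $\mathcal L-x$, $x\in\mathcal L$.

We absorb the matrix size into the notation, so functions on $\mathcal G$ take values in $M_N(\mathbb C)$. Let $\beta(x,y)$ be the flux of a constant magnetic field through the triangle $(0,x,y)$. It is an antisymmetric bilinear form. The twisted convolution algebra $C_c(\mathcal G)$ has the $*$-representations
$$
\pi_{\mathcal L}(f)(x,y)=e^{-i\beta(x,y)}f(\mathcal L-x,y-x),\qquad \mathcal L\in\Xi. \tag{2.5}
$$
Its trace and derivations are
$$
\mathcal T(f)=\kappa\int_\Xi\mathrm{tr}\,f(\mathcal L,0)\,d\mathbf P(\mathcal L),\qquad(\partial_jf)(\mathcal L,x)=-x_jf(\mathcal L,x).
$$
The sign is fixed by the relation $\pi_{\mathcal L}(\partial_jf)=[X_j,\pi_{\mathcal L}(f)]$ used in [10].

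The *smooth algebra* $\mathcal A$ is the completion of $C_c(\mathcal G)$ in the seminorms $\|\partial^\alpha f\|=\sup_{\mathcal L}\|\pi_{\mathcal L}(\partial^\alpha f)\|$. Let $\mathcal W$ be the completion in the weaker seminorms
$$
\|f\|_{s,q}=\sum_{|\alpha|\le s}\mathcal T\big(|\partial^\alpha f|^q\big)^{1/q},\qquad s\in\mathbb N,\quad q\in\mathbb N_+ .
$$
The product, the derivations and the trace extend continuously to $\mathcal W$ by Hölder's inequality. Since $\|\cdot\|_{0,2}$ is an $L^2$-norm on $\mathcal G$, elements of $\mathcal W$ are measurable functions, and (2.5) makes sense for almost every $\mathcal L$.

The *Sobolev algebra* $\mathcal A_{\rm Sob}$ consists of the $f\in\mathcal W$ for which $\|\pi_{\mathcal L}(f)\|$ is essentially bounded. On this algebra, $\pi_{\mathcal L}$ respects any given product or adjoint almost surely. Every element of $\mathcal A$ defines an element of $\mathcal A_{\rm Sob}$.

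### 2.3 Localization of Sobolev elements

**Proposition 2.3.** *Let $f_0,\dots,f_d\in\mathcal A_{\rm Sob}$ and $\rho\in S_d$. For $\mathbf P$-almost every $\mathcal L$, the operators $A_j=\pi_{\mathcal L}(f_j)$ are localized and*
$$
\mathrm{Tr}_{\rm Vol}\big(A_0[X_{\rho(1)},A_1]\cdots[X_{\rho(d)},A_d]\big)=\mathcal T\big(f_0\,\partial_{\rho(1)}f_1\cdots\partial_{\rho(d)}f_d\big).
$$

*Proof.* Let $q=4(d+1)^2$, so that $q$ is even and $\epsilon q=d+1$. For a bounded operator $A$ and a unit vector $e$, Jensen's inequality gives $\|A^*e\|^q\le\langle e,(AA^*)^{q/2}e\rangle$. Taking $e$ supported at the origin yields
$$
\sup_{z\in\mathcal L}|f(\mathcal L,z)|^q\le\mathrm{tr}\,(ff^*)^{q/2}(\mathcal L,0),\qquad f\in C_c(\mathcal G).
$$
Apply this to the derivatives $\partial^\alpha f$ with $|\alpha|\le s$, and integrate. The function $m(\mathcal L)=\sup_z\langle z\rangle^s|f(\mathcal L,z)|$ then satisfies $\|m\|_{L^q(\mathbf P)}\le C\|f\|_{s,q}$. This bound extends to $\mathcal A_{\rm Sob}$ by Fatou's lemma along an almost everywhere convergent approximating sequence. Now (2.4) and (2.1) give
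$$
\int_\Xi K_s(\pi_{\mathcal L}(f))^q\,d\mathbf P\le\int_\Xi\sum_{x\in\mathcal L}\frac{m(\mathcal L-x)^q}{\langle x\rangle^{d+1}}\,d\mathbf P=\int_\Xi\sum_{x\in\mathcal L}\frac{m(\mathcal L)^q}{\langle x\rangle^{d+1}}\,d\mathbf P\le C'\|f\|_{s,q}^q . \tag{2.6}
$$
This proves almost sure localization.

Let $\varphi(\mathcal L)$ be the value of (2.2) at $x=0$. By Lemma 2.2, (2.6) and Hölder's inequality, the multilinear map $(f_0,\dots,f_d)\mapsto\varphi\in L^1(\mathbf P)$ is continuous for the Sobolev norms. Hence the equality
$$
\kappa\int_\Xi\varphi\,d\mathbf P=\mathcal T\big(f_0\,\partial_{\rho(1)}f_1\cdots\partial_{\rho(d)}f_d\big),
$$
which holds by definition on $C_c(\mathcal G)$, holds on $\mathcal A_{\rm Sob}$.

The flux $\sum_j\beta(y_j,y_{j+1})$ through a closed loop is translation invariant. The value of (2.2) at a general site $x$ is therefore $\varphi(\mathcal L-x)$. The ergodic theorem (Proposition 6.2) completes the proof. ∎

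## 3. The Dirac phase

### 3.1 Definitions

Let $\Gamma^1,\dots,\Gamma^d$ be self-adjoint matrices on $\mathbb C^{2^n}$ with $\Gamma^j\Gamma^k+\Gamma^k\Gamma^j=2\delta_{jk}$, and let $\Gamma_0=(-i)^n\Gamma^1\cdots\Gamma^d$. For even $d$, the matrix $\Gamma_0$ is a grading that anticommutes with each $\Gamma^j$. For odd $d$ it equals $\pm1$, and we choose the representation with $\Gamma_0=1$. In both cases,
$$
\mathrm{tr}\big(\Gamma_0\,(\Gamma\cdot v_1)\cdots(\Gamma\cdot v_d)\big)=(2i)^n\det(v_1,\dots,v_d). \tag{3.1}
$$
Indeed, if $v_j=v_{j+1}$, the matrix on the left is a combination of products of a positive even number of distinct generators. Such products are traceless. The left side is thus alternating, and its value on the standard basis is $(2i)^n$.

On $\mathcal H=\ell^2(\mathcal L,\mathbb C^N)\otimes\mathbb C^{2^n}$, put $F_X=\Gamma\cdot X\,(1+|X|^2)^{-1/2}$ and $\Pi=\frac12(1+F_X)$. We write $A$ for $A\otimes1$. The indices considered in [10] are
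$$
\begin{aligned}
\mathrm{Ind}(P)&=\mathrm{Index}\big(PF_XP:P\mathcal H_+\to P\mathcal H_-\big), && d\text{ even},\ P\text{ an orthogonal projection},\\
\mathrm{Ind}(U)&=\mathrm{Index}\big(\Pi U\Pi-(1-\Pi)\big), && d\text{ odd},\ U\text{ a unitary},
\end{aligned}
$$
where $\mathcal H_\pm$ are the eigenspaces of $\Gamma_0$.

For $a\in\mathbb R^d\setminus\mathcal L$, the *Dirac phase centered at $a$* is the operator $F_a$ of multiplication by $\Gamma\cdot\widehat{x-a}$. It is a self-adjoint unitary. The difference $F_a-F_X$ is multiplication by a function vanishing at infinity, hence compact. We may therefore replace $F_X$ by any $F_a$ without affecting the Fredholm property or the index.

For non-zero vectors $u,v$ we have $|\hat u-\hat v|\le2$ and $|v|\,|\hat u-\hat v|\le2|u-v|$. Adding these gives
$$
|\hat u-\hat v|\le2\langle u-v\rangle/\langle v\rangle . \tag{3.2}
$$

### 3.2 The index as a sum over sites

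For localized operators $A_0,\dots,A_d$, define
$$
g(x,a)=\mathrm{tr}\big(\Gamma_0A_0[F_a,A_1]\cdots[F_a,A_d]\big)(x,x). \tag{3.3}
$$

**Proposition 3.1.** *Let $P$ be a localized projection if $d$ is even, and let $U$ be a localized unitary if $d$ is odd. Take $(A_0,\dots,A_d)$ to be $(P,\dots,P)$ or $(U^*,U,\dots,U^*,U)$, respectively. Then the index is well defined and, for every $a\notin\mathcal L$,*
$$
\sum_{x\in\mathcal L}g(x,a)=
\begin{cases}(-1)^n\,\mathrm{Ind}(P),&d\text{ even},\\[2pt](-1)^{n+1}2^d\,\mathrm{Ind}(U),&d\text{ odd}.\end{cases}
$$

*Proof.* Write $F=F_a$. For localized $A$, inequality (3.2) gives
$$
\langle x\rangle^{1-\epsilon}\,\big|[F,A](x,y)\big|\le2\langle a\rangle K_{d+2}(A)\,\langle x-y\rangle^{-d-1}.
$$
By (2.1) and Schur's test, $[F,A]$ is the product of $\langle X\rangle^{\epsilon-1}$ and a bounded operator. Since $(1-\epsilon)(d+1)>d$, it belongs to the Schatten class of order $d+1$, again by (2.1).

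Let $T$ be the operator inside (3.3). Because $F$ acts at each site by a matrix of square one, $\mathrm{tr}\,(FTF)(x,x)=\mathrm{tr}\,T(x,x)$. Consequently,
$$
\sum_xg(x,a)=\tfrac12\mathrm{Tr}(T+FTF)\qquad\text{whenever }T+FTF\text{ is trace class}. \tag{3.4}
$$

*Even case.* The operator $D=P-FPF=F[F,P]$ commutes with $\Gamma_0$ and anticommutes with $F$. Thus $[F,P]^2=-D^2$ and $T=(-1)^n\Gamma_0PD^d$. It follows that
$$
T+FTF=(-1)^n\Gamma_0D^{d+1},
$$
which is trace class. Conjugation by $F$ exchanges $\mathcal H_\pm$ and changes the sign of $D^{d+1}$. So (3.4) equals $(-1)^n\mathrm{Tr}_{\mathcal H_+}(D^{d+1})$.

Apply the trace formula for a pair of projections (Proposition 6.1) to $P$ and $FPF$ on $\mathcal H_+$. It identifies $\mathrm{Tr}_{\mathcal H_+}(D^{d+1})$ with the index of $FPFP:P\mathcal H_+\to FP\mathcal H_-$. This index is $\mathrm{Ind}(P)$, as $F$ is unitary.

*Odd case.* Let $E=\frac12(1+F)$ and $D=E-U^*EU=-\frac12U^*[F,U]$. From $[F,U^*]=-U^*[F,U]U^*$ we get
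$$
T=(-1)^n\big(U^*[F,U]\big)^d=(-1)^{n+1}2^dD^d .
$$
Since $(F-2D)^2=(U^*FU)^2=1$, we have $FD+DF=2D^2$. Hence $F$ commutes with $D^2$, and
$$
D^d+FD^dF=2FD^{d+1},
$$
which is trace class. By Proposition 6.1, $\mathrm{Tr}(FD^{d+1})$ is the index of $U^*EUE:E\mathcal H\to U^*E\mathcal H$. This is the index of $EUE-(1-E)$ on $\mathcal H$, which is $\mathrm{Ind}(U)$. ∎

### 3.3 The geometric identity

Part (ii) below is the identity of [11, 18, 19], with the spinor trace removed.

**Lemma 3.2.** *For $\mathbf z=(z_1,\dots,z_d)\in(\mathbb R^d)^d$ and $b\notin\{0,-z_1,\dots,-z_d\}$, let*
$$
J_{\mathbf z}(b)=\det\big(\widehat{b+z_1}-\hat b,\ \dots,\ \widehat{b+z_d}-\hat b\big).
$$
*Then:*

*(i) $|J_{\mathbf z}(b)|\le d!\,\big(2\max_j\langle z_j\rangle/\langle b\rangle\big)^{d+1}$.*

*(ii) $\displaystyle\int_{\mathbb R^d}J_{\mathbf z}(b)\,db=|B_1|\det(z_1,\dots,z_d)$.*

*Proof.* (i) By (3.2), the columns $v_j$ have length at most $\delta=2\max_j\langle z_j\rangle/\langle b\rangle$. Since $|\hat b+v_j|=1$, we have $\hat b\cdot v_j=-|v_j|^2/2$. In an orthonormal basis beginning with $\hat b$, the entries of the first row are thus bounded by $\delta^2$, and all other entries by $\delta$.

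(ii) Define $\Phi:\mathbb R^d\to\mathbb R^d$ by $\Phi_j(b)=|b+z_j|-|b|$. Then $\nabla\Phi_j=v_j$, so
$$
J_{\mathbf z}\,db=\mathrm d\Phi_1\wedge\dots\wedge\mathrm d\Phi_d=\mathrm d(\Phi^*\eta),\qquad\eta=t_1\,\mathrm dt_2\wedge\dots\wedge\mathrm dt_d .
$$
The map $\Phi$ is bounded, Lipschitz, and smooth away from finitely many points. Small spheres about these points therefore contribute nothing to Stokes' formula in the limit. With $\Phi^R(b)=\Phi(Rb)$ and $R>\max_j|z_j|$, we obtain
$$
\int_{B_R}J_{\mathbf z}\,db=\int_{\partial B_1}(\Phi^R)^*\eta .
$$
On the unit sphere,
$$
\Phi^R_j(b)=\int_0^1z_j\cdot\frac{b+tz_j/R}{|b+tz_j/R|}\,dt\ \longrightarrow\ z_j\cdot b=:Z_j(b)
$$
in $C^1$ as $R\to\infty$. Hence the integrals converge to $\int_{\partial B_1}Z^*\eta$. By Stokes' formula for the linear map $Z$, this is $|B_1|\det Z$. ∎

## 4. The local index formulas

We use the constants
$$
C_{2n}=\frac{(-2\pi i)^n}{n!},\qquad\tilde C_{2n+1}=-\frac{(2\pi i)^n\,n!}{(2n+1)!}.
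$$

### 4.1 A single pattern

**Theorem 4.1.** *Let $\mathcal L\subset\mathbb R^d$ be uniformly discrete. If $d$ is even and $P$ is a localized projection, then*
$$
\mathrm{Ind}(P)=C_d\,\mathrm{Tr}_{\rm Vol}\Big(\sum_{\rho\in S_d}(-1)^\rho\,P\prod_{j=1}^d[X_{\rho(j)},P]\Big).
$$
*If $d$ is odd and $U$ is a localized unitary, then*
$$
\mathrm{Ind}(U)=\tilde C_d\,\mathrm{Tr}_{\rm Vol}\Big(\sum_{\rho\in S_d}(-1)^\rho\prod_{j=1}^dU^*[X_{\rho(j)},U]\Big).
$$
*In particular, these traces per volume exist.*

*Proof.* Choose $A_0,\dots,A_d$ as in Proposition 3.1, and let $I$ be the common value of the sums $\sum_xg(x,a)$. Put
$$
c(x)=\sum_{\rho\in S_d}(-1)^\rho\,\mathrm{tr}\big(A_0[X_{\rho(1)},A_1]\cdots[X_{\rho(d)},A_d]\big)(x,x).
$$
Column operations give
$$
\det(u_1-u_2,\dots,u_d-u_{d+1})=\det(u_1-u_{d+1},\dots,u_d-u_{d+1}).
$$
We use this with $u_j=y_j$ after antisymmetrizing (2.2). We also use it with $u_j=\widehat{y_j-a}$ after expanding (3.3) over loops and applying (3.1). Writing $z_j=y_j-x$, we find
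$$
c(x)=\sum_{\mathbf y}w(x,\mathbf y)\det(z_1,\dots,z_d),\qquad
g(x,a)=(2i)^n\sum_{\mathbf y}w(x,\mathbf y)\,J_{\mathbf z}(x-a).
$$
Since $\langle z_j\rangle\le\ell(x,\mathbf y)$, Lemmas 2.2 and 3.2 justify termwise integration and give
$$
|g(x,a)|\le C\,\frac{\langle x\rangle^{1/4}}{\langle x-a\rangle^{d+1}},\qquad
\int_{\mathbb R^d}g(x,a)\,da=(2i)^n|B_1|\,c(x). \tag{4.1}
$$
Here and below, $C$ denotes constants depending only on $d$, $r$, $N$ and the operators.

Thus summing $g$ over $x$ gives the index, while integrating it over $a$ gives $c(x)$, up to constants. To compare the two, let $\chi$ be the indicator function of $B_R$, with $R\ge1$. By Fubini's theorem and the substitution $a=x-b$,
$$
|B_R|\,I-(2i)^n|B_1|\sum_{x\in\mathcal L\cap B_R}c(x)=\int_{\mathbb R^d}\sum_{x\in\mathcal L}\big(\chi(x-b)-\chi(x)\big)\,g(x,x-b)\,db. \tag{4.2}
$$
For fixed $b$, a site contributes only if $x\in B_R\cup(B_R+b)$ and $\big||x|-R\big|\le|b|$. By uniform discreteness, the number of such sites is at most
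$$
CR^{d-1}\min\{R,\langle b\rangle\}\le CR^{d-1/2}\langle b\rangle^{1/2}.
$$
Each of them satisfies $\langle x\rangle\le2R\langle b\rangle$. By (4.1), the modulus of (4.2) is at most
$$
CR^{d-1/4}\int_{\mathbb R^d}\langle b\rangle^{-d-1/4}\,db=o(R^d).
$$
We conclude that
$$
I=(2i)^n|B_1|\lim_{R\to\infty}\frac1{|B_R|}\sum_{x\in\mathcal L\cap B_R}c(x).
$$

For even $d$, insert $I=(-1)^n\mathrm{Ind}(P)$ and $|B_1|=\pi^n/n!$.

For odd $d$, the relation $[X_j,U^*]=-U^*[X_j,U]U^*$ shows that $c(x)$ is $(-1)^n$ times the diagonal trace of the operator in the statement. Insert $I=(-1)^{n+1}2^d\,\mathrm{Ind}(U)$ and $|B_1|=2^d\pi^nn!/d!$. ∎

### 4.2 The smooth and Sobolev algebras

We return to the setting of Section 2.2. The matrix size $N$ is arbitrary, and both traces include the matrix trace.

**Theorem 4.2 (Even formula).** *Let $d$ be even and let $p$ be a projection in $\mathcal A$ or $\mathcal A_{\rm Sob}$. For $\mathbf P$-almost every $\mathcal L$, the index of $P=\pi_{\mathcal L}(p)$ is well defined and*
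$$
\mathrm{Ind}(P)=C_d\sum_{\rho\in S_d}(-1)^\rho\,\mathrm{Tr}_{\rm Vol}\Big(P\prod_{j=1}^d[X_{\rho(j)},P]\Big)=C_d\sum_{\rho\in S_d}(-1)^\rho\,\mathcal T\Big(p\prod_{j=1}^d\partial_{\rho(j)}p\Big).
$$

**Theorem 4.3 (Odd formula).** *Let $d$ be odd and let $u$ be a unitary in $\mathcal A$ or $\mathcal A_{\rm Sob}$. For $\mathbf P$-almost every $\mathcal L$, the index of $U=\pi_{\mathcal L}(u)$ is well defined and*
$$
\mathrm{Ind}(U)=\tilde C_d\sum_{\rho\in S_d}(-1)^\rho\,\mathrm{Tr}_{\rm Vol}\Big(\prod_{j=1}^dU^*[X_{\rho(j)},U]\Big)=\tilde C_d\sum_{\rho\in S_d}(-1)^\rho\,\mathcal T\Big(\prod_{j=1}^du^*\partial_{\rho(j)}u\Big).
$$

*Proof of both theorems.* Combine Theorem 4.1 with Proposition 2.3. In the odd case, apply the proposition to $(u^*,u,\dots,u^*,u)$. Then use $\partial_ju^*=-u^*(\partial_ju)u^*$ and the corresponding relation for $[X_j,U^*]$. ∎

The right-hand sides do not depend on $\mathcal L$, so the indices are almost surely constant. The right-hand sides are also integer valued and continuous in the Sobolev topology. They are therefore constant along continuous paths of projections or unitaries in $\mathcal A_{\rm Sob}$.

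**Remark 4.4.** Our statements differ from those printed in [10] in two normalizations.

(i) The trace must be taken per unit volume, which accounts for the factor $\kappa$ in $\mathcal T$. Indeed, dilating the pattern by $\lambda$ preserves the index and multiplies the product of commutators by $\lambda^d$. The trace per site used in [10] agrees with ours at unit density, which is the choice made in the simulations there.

(ii) The odd constant is printed in [10] as $2(2\pi i)^nn!/(2n+1)!$. For the right shift $U$ on $\ell^2(\mathbb Z)$, we have $U^*[X,U]=1$ and $\mathrm{Ind}(U)=-1$, so the factor $2$ cannot be present. The sign depends on the choice $\Gamma_0=\pm1$. The modulus of our constant agrees with [19]. ◇

### 4.3 The mobility gap regime

In [10], a mobility gap of a self-adjoint element $h$ is an interval $\Delta$ for which $\varphi\mapsto\varphi(h)$ maps the bounded measurable functions supported in $\Delta$ continuously into $\mathcal A_{\rm Sob}$.

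**Corollary 4.5.** *Let $h\in\mathcal A$ be self-adjoint and let $p=\chi_{[E_1,E_2]}(h)$, where $E_1$ and $E_2$ lie inside mobility gaps. For even $d$, Theorem 4.2 applies to $p$. For odd $d$, suppose that $h$ is chiral and that*
$$
1-2p=\begin{pmatrix}0&u^*\\u&0\end{pmatrix}.
$$
*Then Theorem 4.3 applies to $u$.*

*Proof.* Write $\chi_{[E_1,E_2]}=\varphi_0+\varphi_1+\varphi_2$, where $\varphi_0\in C_c^\infty(\mathbb R)$ and $\varphi_1,\varphi_2$ are bounded and supported in the respective gaps. Duhamel's formula gives $\|\partial^\alpha e^{ith}\|\le C_\alpha\langle t\rangle^{|\alpha|}$, so $\varphi_0(h)\in\mathcal A$ by Fourier inversion. The other two terms lie in $\mathcal A_{\rm Sob}$ by definition. Hence $p$ and its matrix blocks are Sobolev elements. ∎

## 5. Discussion and conclusions

We can now answer the questions from the introduction. The local index theorem is not needed: the formulas of [10] come from evaluating the single function $g(x,a)$ in two ways. The geometric identity holds because its integrand is a Jacobian. This also explains the constants, which combine the spinor trace (3.1) with the volume of the unit ball. No separate extension of the index formula to mobility gaps is required, because the factor $\langle x\rangle^\epsilon$ in Definition 2.1 already accommodates Sobolev elements.

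As for ergodicity, Theorem 4.1 involves no measure, no covariance and no relative density. For $f\in\mathcal A$, the bound $|z^\alpha f(\mathcal L,z)|\le\|\partial^\alpha f\|$ shows that $\pi_{\mathcal L}(f)$ is localized for every $\mathcal L\in\Xi$. In a spectral gap, the volume average (1.1) therefore exists and is an integer for every pattern. Ergodicity ensures that almost all patterns give the same integer.

We have not addressed the existence of mobility gaps for specific amorphous models, which is assumed in [10] as well. Nor have we sought the weakest Sobolev hypothesis. For crystals, first-order conditions are given in [18].

## 6. Appendix: Two classical results

We include the short derivations of the two standard facts used above.

### 6.1 Pairs of projections

**Proposition 6.1** ([4])**.** *Let $E,E'$ be orthogonal projections and put $D=E-E'$. Suppose that $D^k$ is trace class for some integer $k\ge1$. Then $E'E:\mathrm{Ran}\,E\to\mathrm{Ran}\,E'$ is Fredholm. Its index is $\mathrm{Tr}(D^k)$ if $k$ is odd, and $\mathrm{Tr}((2E-1)D^k)$ if $k$ is even.*

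*Proof.* The self-adjoint operator $D$ is compact, so $EE'$ is an inverse modulo compact operators. The kernel of $E'E$ is $\mathrm{Ker}(D-1)$ and the kernel of its adjoint is $\mathrm{Ker}(D+1)$.

The operator $S=E+E'-1$ satisfies $SD=-DS$ and $S^2=1-D^2$. It therefore maps $\mathrm{Ker}(D-\lambda)$ into $\mathrm{Ker}(D+\lambda)$, bijectively when $0<|\lambda|<1$. These eigenvalues cancel in the trace of an odd power of $D$, and what remains is the index.

For even $k$, write $2E-1=D+S$. In an eigenbasis of $D$, the diagonal entries of $SD^k$ vanish. Hence $\mathrm{Tr}((2E-1)D^k)=\mathrm{Tr}(D^{k+1})$, and the odd case applies. ∎

### 6.2 The ergodic theorem on the transversal

Wiener's theorem [21] states that, for an ergodic probability preserving action of $\mathbb R^d$, the averages of an integrable function over $B_R$ converge almost everywhere to its mean.

**Proposition 6.2.** *If $\varphi\in L^1(\Xi,\mathbf P)$, then for $\mathbf P$-almost every $\mathcal L$,*
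$$
\lim_{R\to\infty}\frac1{|B_R|}\sum_{x\in\mathcal L\cap B_R}\varphi(\mathcal L-x)=\kappa\int_\Xi\varphi\,d\mathbf P .
$$

*Proof.* We may assume that $\varphi$ is a finite non-negative Borel function. On $\Omega$, define $\psi(\mathcal L)=|B_1|^{-1}\sum_{x\in\mathcal L\cap B_1}\varphi(\mathcal L-x)$. Its mean is $\kappa\int\varphi\,d\mathbf P$ by (2.3), and
$$
\int_{B_{R-1}}\psi(\mathcal L-a)\,da\le\sum_{x\in\mathcal L\cap B_R}\varphi(\mathcal L-x)\le\int_{B_{R+1}}\psi(\mathcal L-a)\,da .
$$
By Wiener's theorem, the set $\mathcal N\subset\Omega$ on which the claimed limit fails is $\mu$-null. It is translation invariant, because $B_{R-|a|}\subset B_R+a\subset B_{R+|a|}$. Applying (2.3) to the indicator function of $(\mathcal N\cap\Xi)\times B_1$ gives $\mathbf P(\mathcal N\cap\Xi)=0$. ∎

## References

[1] A. Agarwala and V. B. Shenoy, Topological insulators in amorphous systems, *Phys. Rev. Lett.* **118** (2017) 236402.

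[2] M. Aizenman and G. M. Graf, Localization bounds for an electron gas, *J. Phys. A* **31** (1998) 6783.

[3] J. E. Avron, R. Seiler and B. Simon, Charge deficiency, charge transport and comparison of dimensions, *Commun. Math. Phys.* **159** (1994) 399.

[4] J. E. Avron, R. Seiler and B. Simon, The index of a pair of projections, *J. Funct. Anal.* **120** (1994) 220.

[5] G. Bal, Continuous bulk and interface description of topological insulators, arXiv:1808.07908.

[6] J. Bellissard, K-theory of C\*-algebras in solid state physics, *Lecture Notes in Phys.* **257** (1986) 99.

[7] J. Bellissard, R. Benedetti and J.-M. Gambaudo, Spaces of tilings, finite telescopic approximations and gap-labeling, *Commun. Math. Phys.* **261** (2006) 1.

[8] J. Bellissard, A. van Elst and H. Schulz-Baldes, The non-commutative geometry of the quantum Hall effect, *J. Math. Phys.* **35** (1994) 5373.

[9] C. Bourne and B. Mesland, Index theory and topological phases of aperiodic lattices, arXiv:1807.03972.

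[10] C. Bourne and E. Prodan, Non-commutative Chern numbers for generic aperiodic discrete systems, *J. Phys. A* **51** (2018) 235202. We refer to the version arXiv:1712.04136.

[11] A. Connes, Non-commutative differential geometry, *Publ. Math. IHÉS* **62** (1985) 41.

[12] A. Connes and H. Moscovici, The local index formula in noncommutative geometry, *Geom. Funct. Anal.* **5** (1995) 174.

[13] A. Elgart, G. M. Graf and J. H. Schenker, Equality of the bulk and edge Hall conductances in a mobility gap, *Commun. Math. Phys.* **259** (2005) 185.

[14] J. Kellendonk, Noncommutative geometry of tilings and gap labelling, *Rev. Math. Phys.* **7** (1995) 1133.

[15] M. Ludewig and G. C. Thiang, Large-scale quantization of trace I: Finite propagation operators, arXiv:2506.10957.

[16] J. Mecke, Stationäre zufällige Maße auf lokalkompakten Abelschen Gruppen, *Z. Wahrsch. Verw. Gebiete* **9** (1967) 36.

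[17] N. P. Mitchell, L. M. Nash, D. Hexner, A. M. Turner and W. T. M. Irvine, Amorphous topological insulators constructed from random point sets, *Nature Phys.* **14** (2018) 380.

[18] E. Prodan, B. Leung and J. Bellissard, The non-commutative $n$th-Chern number ($n\ge1$), *J. Phys. A* **46** (2013) 485202, arXiv:1305.2425.

[19] E. Prodan and H. Schulz-Baldes, Non-commutative odd Chern numbers and topological phases of disordered chiral systems, *J. Funct. Anal.* **271** (2016) 1150, arXiv:1402.5002.

[20] E. Prodan and H. Schulz-Baldes, *Bulk and Boundary Invariants for Complex Topological Insulators: From K-Theory to Physics*, Springer (2016), arXiv:1510.08744.

[21] N. Wiener, The ergodic theorem, *Duke Math. J.* **5** (1939) 1.
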